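# Kan injectivity for proper classes of morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek, Sousa and Velebil showed that, in a locally ranked order-enriched category, Kan injectivity with respect to a set of morphisms defines the algebras of a Kock–Zöberlein monad. We extend this to every class of morphisms each of which is a quotient followed by an attachment of arbitrarily many cells from a fixed set. For posets we settle the problem for arbitrary classes: all Kan-injectivity subcategories of **Pos** are KZ-monadic if and only if the weak Vopěnka principle holds.

## 1. Introduction

We work in Gödel–Bernays set theory with global choice. Categories are locally small and order-enriched: hom-sets are posets and composition is monotone.

An object $P$ is *Kan-injective* with respect to $h:A\to B$ if every $f:A\to P$ has an extension $f/h:B\to P$ such that
$$(f/h)h=f,\qquad\text{and}\qquad f\le gh\ \Rightarrow\ f/h\le g .$$
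For a class $\mathcal H$, the subcategory $\mathrm{LInj}(\mathcal H)$ consists of the objects that are Kan-injective for all $h\in\mathcal H$, and the morphisms $u$ between them with $u(f/h)=(uf)/h$ for all such $f,h$. It is *KZ-monadic* if it is the Eilenberg–Moore category of a locally monotone monad with $T\eta\le\eta T$. When the hom-sets are discretely ordered, it is the full subcategory $\mathcal H^\perp$ of objects orthogonal to $\mathcal H$.

We use the following hypothesis on a category $\mathcal X$.

**(S)** $\mathcal X$ has weighted colimits. Equivalently, it has coinserters and all small colimits, and colimit cocones are jointly order-epic. It has a factorization system $(\mathcal E,\mathcal M)$ in which $\mathcal E$ consists of epimorphisms and $\mathcal M$ of order-monomorphisms, and it is $\mathcal E$-cowellpowered.

An object $Y$ is the *union* of a family of $\mathcal M$-subobjects if no proper $\mathcal M$-subobject contains them all. An object $A$ *has a rank* if the following holds for all sufficiently large regular $\lambda$: every morphism from $A$ to the union of a $\lambda$-chain of $\mathcal M$-subobjects factors through a member of the chain. The category is *locally ranked* if (S) holds and every object has a rank. Examples are **Pos** and $\mathbf{Top}_0$, with $\mathcal E$ the surjections.

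### Previous results

The main theorem of Adámek, Sousa and Velebil [ASV, 6.10 and 6.11] states that, in a locally ranked category, $\mathrm{LInj}(\mathcal H_0\cup\mathcal H_e)$ is KZ-monadic when $\mathcal H_0$ is a set and $\mathcal H_e$ is a class of order-epimorphisms. The clause about $\mathcal H_e$ needs a restriction such as $\mathcal H_e\subseteq\mathcal E$; see Example 7.3. They also give a class in $\mathbf{Top}_0$ for which reflectivity fails.

The later results known to me concern sets. They are a new proof for locally presentable categories [AR15], an extension to sets of squares [AS], and an extension to sets of 1-cells in 2-categories [DLS]. General 2-categories are not treated here.

For orthogonality more is known about proper classes.

- Freyd and Kelly [FK] treat a set together with a subclass of $\mathcal E$.
- In locally presentable categories, Hébert [H] and Adámek, Hébert and Sousa [AHS] treat classes consisting of epimorphisms and pushouts of morphisms between $\lambda$-presentable objects.
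- Under the weak Vopěnka principle, every limit-closed full subcategory of a locally presentable category is reflective [ART]. This does not cover $\mathrm{LInj}(\mathcal H)$, which need not be full.

The *weak Vopěnka principle* (WVP) says that $\mathrm{Ord}^{op}$ has no full embedding into the category of graphs. It is equivalent to the large-cardinal axiom "Ord is Woodin" [W2].

### New results

For a set $\mathcal G$ of morphisms, a *$\mathcal G$-attachment* is a pushout of a coproduct of members of $\mathcal G$. The coproduct may be empty or arbitrarily large, and may repeat members.

**Theorem A.** *Let $\mathcal X$ satisfy (S), and let $\mathcal G$ be a set of morphisms whose domains have ranks. Let $\mathcal H$ be any class of morphisms of the form $ke$, where $e\in\mathcal E$ and $k$ is a $\mathcal G$-attachment. Then $\mathrm{LInj}(\mathcal H)$ is KZ-monadic.*

Taking $\mathcal G=\mathcal H_0$ gives the theorem of [ASV] with $\mathcal H_e\subseteq\mathcal E$. Theorem A goes further in three ways:

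- $\mathcal H$ may contain a proper class of non-epimorphisms.
- The morphisms $e$ are not assumed to be order-epic.
- Only the domains of members of $\mathcal G$ need ranks.

In locally presentable categories $e$ may be any epimorphism (Corollary 4.1), so the reflectivity results of [H, AHS] above are included too. Already in $\mathbf{Top}_0$, Theorem A gives subcategories that cannot be presented by any set together with epimorphisms (Example 7.1). It is false with $ek$ in place of $ke$ (Example 7.2).

**Theorem B.** *The following are equivalent.*

1. *WVP holds.*
2. *$\mathrm{LInj}(\mathcal H)$ is KZ-monadic for every class $\mathcal H$ in* **Pos**.
3. *$\mathrm{LInj}(\mathcal H)$ is reflective in* **Pos** *for every class $\mathcal H$ of order-embeddings between posets whose chains have at most four elements.*

So in **Pos** the hypothesis on $\mathcal H$ can be removed entirely, and WVP is exactly the assumption needed. Proposition 5.4 gives a case in which WVP is not needed. For posets with one monotone operation, the analogue of (2) is false outright (Example 7.2).

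Throughout, $\mathcal K$ denotes $\mathrm{LInj}(\mathcal H)$.

## 2. Recognizing KZ-monadicity

The following is known in substance [CS; ASV, §4]. We include a proof that uses no limits.

**Lemma 2.1.** *Suppose every object $X$ has a morphism $\eta_X:X\to TX$, with $TX\in\mathcal K$, such that:*

- **(R1)** *every $p:X\to P$ with $P\in\mathcal K$ equals $u\eta_X$ for some $u$ in $\mathcal K$;*
- **(R2)** *if $u:TX\to P$ is in $\mathcal K$ and $v:TX\to P$ is arbitrary, then $u\eta_X\le v\eta_X$ implies $u\le v$.*

*Then $\mathcal K$ is KZ-monadic.*

*Proof.* By (R2), the morphism $u$ in (R1) is unique and depends monotonically on $p$. So $\mathcal K$ is reflective, and the induced monad $T$ is locally monotone. Since $T\eta_X$ is in $\mathcal K$ and $T\eta_X\,\eta_X=\eta_{TX}\eta_X$, (R2) gives $T\eta\le\eta T$.

The comparison functor makes objects of $\mathcal K$ into algebras and morphisms of $\mathcal K$ into homomorphisms. Conversely, let $a:TX\to X$ be an algebra. By (R2), $\mathrm{id}\le\eta_Xa$. Any algebra structure $a'$ on $X$ therefore satisfies $a'\le a'\eta_Xa=a$, and by symmetry $a'=a$.

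For $h:A\to B$ in $\mathcal H$ and $f:A\to X$, we claim that
$$f/h=a\,((\eta_Xf)/h).\tag{1}$$
The right side extends $f$. If $f\le gh$, then $(\eta_Xf)/h\le\eta_Xg$, so the right side is at most $g$. Thus $X\in\mathcal K$. Finally, a homomorphism $q:(X,a)\to(X',a')$ satisfies
$$q(f/h)=a'\,Tq\,((\eta_Xf)/h)=a'((\eta_{X'}qf)/h)=(qf)/h .$$
So the comparison functor is an isomorphism. ∎

## 3. Approximations

In this section (S) holds, $\mathcal H$ is arbitrary, and $X$ is a fixed object. The letter $p$ ranges over all morphisms $X\to P$ with $P\in\mathcal K$.

An *approximation* of $X$ is a morphism $y:X\to Y$ for which there are morphisms $p^Y:Y\to P$, necessarily unique, satisfying:

- **(A1)** $p^Yy=p$, and $p\le vy$ implies $p^Y\le v$;
- **(A2)** $(up)^Y=up^Y$ for $u$ in $\mathcal K$.

A *map of approximations* is a morphism $m:Y\to Z$ under $X$ with $p^Zm=p^Y$ for all $p$. The identity of $X$ is an approximation.

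Let $\mathcal E'$ consist of those $e\in\mathcal E$ such that $ae\le be$ implies $a\le b$ whenever the codomain of $a,b$ lies in $\mathcal K$. This class is closed under composition, pushout along any morphism, and wide pushouts. Indeed, $\mathcal E$ has these properties, and colimit cocones are jointly order-epic.

The class $\mathcal E'$ contains the coinserter $c$ of any pair $(a,b)$. To see this, factor $c=me$ with $m\in\mathcal M$ and $e\in\mathcal E$. Then $ea\le eb$, so $e=dc$ for some $d$, and hence $md=\mathrm{id}$. Thus the monomorphism $m$ is invertible and $c\in\mathcal E$. Coinserters are order-epic, so $c\in\mathcal E'$.

Call an approximation $Y$ *reduced* if every morphism of $\mathcal E'$ with domain $Y$, through which all $p^Y$ factor, is invertible.

Parts (a) and (b) below are standard closure properties; compare [DLS].

**Lemma 3.1.**

(a) *The colimit under $X$ of a small nonempty diagram of approximations is an approximation, and its injections are maps of approximations.*

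(b) *Given an approximation $Y$, a morphism $h:A\to B$ in $\mathcal H$, and $f:A\to Y$, there are a map of approximations $Y\to Z$ and a morphism $w:B\to Z$ with $p^Zw=(p^Yf)/h$ for all $p$.*

(c) *Every approximation has a map $r\in\mathcal E'$ to a reduced approximation.*

(d) *If $Y$ is reduced, the morphisms $p^Y$ are jointly order-monic.*

*Proof.* (a) For each $p$, the given extensions of $p$ form a cocone and induce a morphism on the colimit. Conditions (A1) and (A2) follow because the injections are jointly order-epic.

(b) Form the pushout $wh=mf$, with $m:Y\to Z$. Define $p^Z$ by $p^Zm=p^Y$ and $p^Zw=(p^Yf)/h$. If $p\le vmy$, then $p^Y\le vm$. Hence $p^Yf\le vwh$, so $(p^Yf)/h\le vw$. Together these give $p^Z\le v$. Condition (A2) holds because morphisms of $\mathcal K$ preserve Kan extensions along $h$.

(c) Let $r:Y\to Z$ be the wide pushout of representatives of all $\mathcal E'$-quotients through which every $p^Y$ factors. Then $r\in\mathcal E'$, and $p^Y=p^Zr$ for unique morphisms $p^Z$. If $p\le vry$, then $p^Zr\le vr$, so $p^Z\le v$. Condition (A2) holds because $r$ is epic.

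Suppose all $p^Z$ factor through $e\in\mathcal E'$. Then $er$ is one of the quotients considered, so $r=der$ for some $d$. Thus $e$ is epic and split monic, hence invertible.

(d) If $p^Ya\le p^Yb$ for all $p$, then all $p^Y$ factor through the coinserter of $(a,b)$. This coinserter is therefore invertible, so $a\le b$. ∎

**Lemma 3.2.** *Let $y:X\to Y$ be a reduced approximation such that*

**(†)** *for all $h:A\to B$ in $\mathcal H$ and $f:A\to Y$, there is $w:B\to Y$ with $p^Yw=(p^Yf)/h$ for all $p$.*

*Then $Y\in\mathcal K$, and $y$ satisfies (R1) and (R2).*

*Proof.* Take $w$ as in (†). Lemma 3.1(d) gives $wh=f$. If $f\le gh$, then $p^Yw\le p^Yg$ for all $p$, so $w\le g$. Thus $w=f/h$. Hence $Y$ and all $p^Y$ lie in $\mathcal K$, which proves (R1).

Now $y$ is itself one of the morphisms $p$. By (A2), $p^Yy^Y=(p^Yy)^Y=p^Y$ for all $p$, so $y^Y=\mathrm{id}$. For $u:Y\to P$ in $\mathcal K$ it follows that $u=uy^Y=(uy)^Y$. So (R2) follows from (A1). ∎

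**Corollary 3.3.** *If every object has only a set of reduced approximations up to isomorphism, then $\mathcal K$ is KZ-monadic.*

*Proof.* Take the coproduct under $X$ of representatives of the reduced approximations, and reduce it to obtain $Y$. By Lemma 3.1(c), every approximation has a map to $Y$. Composing the morphism $w$ of Lemma 3.1(b) with a map $Z\to Y$ proves (†). Apply Lemmas 3.2 and 2.1. ∎

## 4. Proof of Theorem A

Fix $X$, and choose an infinite regular $\lambda$ for which the rank condition holds for all domains of members of $\mathcal G$. By Lemmas 3.2 and 2.1, it suffices to construct a reduced approximation satisfying (†).

For $g:C\to D$ and $a:C\to P$, the *least extension* of $a$ along $g$ means the least element of $\{z:zg=a\}$, if there is one. Objects of $\mathcal K$ need not be Kan-injective for $g\in\mathcal G$, so least extensions are only partial operations.

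**Construction.** An approximation $W$ has two kinds of *task*.

1. An $\mathcal E$-quotient $d$ of $W$. A map of approximations $W\to Z$ *fulfils* this task if it factors through $d$.
2. A pair $(g,a)$, with $g:C\to D$ in $\mathcal G$ and $a:C\to W$. A map of approximations $W\to Z$ *fulfils* this task if there is $w:D\to Z$ such that, for every $p$, the morphism $p^Zw$ is the least extension of $p^Wa$ along $g$.

Tasks of the first kind adapt a device of Reiterman; see [ASV, 6.7].

Up to isomorphism, the tasks of $W$ form a set. A map that fulfils a task still does so after composition with a further map of approximations. For each task that can be fulfilled, choose a map fulfilling it. Let $W\to W^+$ be the wide pushout of these maps. It fulfils every task of $W$ that can be fulfilled at all.

Put $Y_0=X$ and $Y_{i+1}=Y_i^+$, and take colimits at limit ordinals up to $\lambda$. Let $r:Y_\lambda\to Y$ be given by Lemma 3.1(c), and let $m_i:Y_i\to Y$ be the resulting maps.

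**Claim.** *If $C$ is the domain of a member of $\mathcal G$, every morphism $C\to Y$ factors through some $m_i$ with $i<\lambda$.*

Factor $m_i=n_ie_i$ with $n_i\in\mathcal M$ and $e_i\in\mathcal E$. The $n_i$, for $i<\lambda$, form a chain of subobjects. If they all factor through $n\in\mathcal M$, then so does $r$. Since $r\in\mathcal E$, this makes $n$ invertible. So $Y$ is the union of the chain, and the given morphism factors through some $n_i$.

The map $m_i$ fulfils the task $e_i$. Hence $Y_i\to Y_{i+1}$ has the form $de_i$. Cancelling $e_i$ gives $n_i=m_{i+1}d$, which proves the claim.

**Verification of (†).** Let $h=ke\in\mathcal H$, with $e:A\to A'$ and $k:A'\to B$, and let $f:A\to Y$. Put $\varphi_p=(p^Yf)/h$.

*Step 1: $f$ factors through $e$.* For $a:A'\to P$ with $P\in\mathcal K$, cancelling $e$ gives $a=((ae)/h)k$. Since $(-)/h$ is monotone, this shows that $e\in\mathcal E'$.

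Each $p^Yf$ factors through $e$. So each $p^Y$ factors through the pushout of $e$ along $f$. That pushout is in $\mathcal E'$, and is invertible because $Y$ is reduced. Thus $f=f'e$ for some $f':A'\to Y$, and $\varphi_pk=p^Yf'$.

*Step 2: $\varphi_p$ is a least extension on each cell.* Write $k$ as the attachment of morphisms $g_j:C_j\to D_j$ of $\mathcal G$ along $a_j:C_j\to A'$, with induced morphisms $b_j:D_j\to B$. A morphism out of $B$ consists of a morphism $t$ out of $A'$ and, for each $j$, an extension of $ta_j$ along $g_j$.

In particular, $\varphi_pb_j$ extends $p^Yf'a_j$ along $g_j$. Let $z$ be another such extension. Replacing the $j$-th component of $\varphi_p$ by $z$ gives a morphism $\varphi'$ with $\varphi'h=p^Yf$. Then $\varphi_p\le\varphi'$, so $\varphi_pb_j\le z$. Hence $\varphi_pb_j$ is the least extension.

*Step 3: each cell is realized in $Y$.* Fix $j$. By the claim, $f'a_j=m_ia$ for some $i<\lambda$ and $a:C_j\to Y_i$. Lemma 3.1(b) gives a map $Y\to Z$ and a morphism $w':B\to Z$ with $p^Zw'=\varphi_p$ for all $p$.

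By Step 2, the composite $Y_i\to Y\to Z$ fulfils the task $(g_j,a)$, with witness $w'b_j$. Therefore $Y_i\to Y_{i+1}\to Y$ fulfils it too. Least extensions are unique, so we obtain $w_j:D_j\to Y$ with $p^Yw_j=\varphi_pb_j$ for all $p$.

By Lemma 3.1(d), $w_jg_j=f'a_j$. So $f'$ and the $w_j$ define a morphism $w:B\to Y$, and $p^Yw=\varphi_p$ for all $p$. This proves (†) and Theorem A. ∎

The index $i$ in Step 3 may depend on $j$. This is why no bound on the number of cells is needed.

**Corollary 4.1.** *Let $\mathcal X$ have weighted colimits and a locally presentable underlying category. Then Theorem A holds for every set $\mathcal G$, with $\mathcal E$ the class of all epimorphisms.*

*Proof.* The category is cowellpowered and has (epi, strong mono) factorizations [AR94, 1.58 and 1.61]. Strong monomorphisms are order-monic [ASV, 6.3]. It remains to check ranks.

The epimorphisms are the morphisms whose codiagonal is invertible. They therefore form an accessible, accessibly embedded subcategory of the arrow category [AR94, 2.50]. So a single set of epimorphisms tests, by right orthogonality, whether a morphism is a strong monomorphism.

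It follows that strong monomorphisms are closed under $\lambda$-directed colimits for all large $\lambda$. For such $\lambda$, the union of a $\lambda$-chain of strong subobjects is its colimit. Since every object is presentable, every object has a rank. ∎

## 5. Posets: WVP is sufficient

Let $\mathcal H$ be any class in **Pos**. Kan extensions need not be given by joins. For example, let $h$ include the top of a two-element chain. Kan injectivity then asks only that every principal ideal ${\downarrow}u$ have a least element. We show that Kan extensions are always given by joins inside principal ideals, a notion familiar from the L-domains of Coquand and Jung.

Call $x\in X$ a *local join* of $M\subseteq X$ if $x$ is the join of $M$ in ${\downarrow}u$ for every $u\ge x$. A set may have many local joins, and each is a minimal upper bound. We use two facts.

- **(L1)** If $x$ is a local join of $\{x_a\}_a$, and each $x_a$ is a local join of $M_a$, then $x$ is a local join of $\bigcup_aM_a$. This is associativity of joins in each ${\downarrow}u$ with $u\ge x$.
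- **(L2)** Product projections preserve local joins. To see this, vary one coordinate and keep the others fixed.

For $h:A\to B$, $f:A\to X$ and $b\in B$, put $f[b]=\{f(a):h(a)\le b\}$.

**Lemma 5.1.** *Let $X$ be Kan-injective for $h$, and let $f:A\to X$.*

(a) *For each $b$, the element $(f/h)(b)$ is a local join of $f[b]$.*

(b) *If $g:B\to X$ is monotone and each $g(b)$ is a minimal upper bound of $f[b]$, then $g=f/h$.*

*Proof.* (a) We first show that $f[b]$ has a join in ${\downarrow}u$ for each of its upper bounds $u$. Define a monotone map $f_u:A\to X$ by $f_u(a)=f(a)$ if $h(a)\le b$, and $f_u(a)=u$ otherwise. Then $j(b,u):=(f_u/h)(b)$ is an upper bound of $f[b]$.

Let $v\le u$ be an upper bound of $f[b]$. The map $g_v:B\to X$ with value $v$ on ${\downarrow}b$ and value $u$ elsewhere is monotone, and $f_u\le g_vh$. Hence $j(b,u)\le v$. Since $v=u$ is allowed, $j(b,u)$ is the join of $f[b]$ in ${\downarrow}u$.

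Now put $g=f/h$ and $g'(b)=j(b,g(b))$. For $b\le c$ we have $j(b,g(c))\le g(b)$, and so
$$g'(b)\le j(b,g(c))\le j(c,g(c))=g'(c).$$
Thus $g'$ is monotone. Also $f\le g'h$ and $g'\le g$, so $g'=g$. Hence $g(b)$ is a minimal upper bound of $f[b]$. For $u\ge g(b)$, the inequality $j(b,u)\le g(b)$ is therefore an equality.

(b) We have $f\le gh$, so $f/h\le g$. Each $(f/h)(b)$ is an upper bound of $f[b]$, so minimality gives equality. ∎

Products of objects of $\mathcal K$ lie in $\mathcal K$, as do their projections, because Kan extensions are computed coordinatewise. Call a subposet $Z$ of $X\in\mathcal K$ *closed* if, for each $h\in\mathcal H$, the map $f/h$ takes values in $Z$ whenever $f$ does. Then $Z$ and its inclusion lie in $\mathcal K$.

A *pair* over a poset $S$ is a monotone map $s:S\to X$ with $X\in\mathcal K$. A *solution set* for $S$ is a set of pairs $s_j$ such that every pair equals $us_j$ for some $j$ and some $u$ in $\mathcal K$.

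**Lemma 5.2.** *If every poset has a solution set, then $\mathcal K$ is KZ-monadic.*

*Proof.* Take the product of a solution set for $S$. Let $TS$ be its least closed subposet containing the image of $S$. Then $\eta:S\to TS$ satisfies (R1).

For $u,v$ as in (R2), the set $Z=\{x:u(x)\le v(x)\}$ contains the image of $S$. It is closed, because $uf\le vf$ implies $u(f/h)=(uf)/h\le v(f/h)$. So $Z=TS$. Apply Lemma 2.1. ∎

Fix $S$. For a pair $s:S\to X$ and a subset $I\subseteq S$, let $R_I$ be the set of local joins of $s(I)$ in $X$. Put
$$X_s=\bigcup_{I\subseteq S}R_I,\qquad M(s)=\bigl(X_s,\ \le,\ (R_I)_{I\subseteq S}\bigr).$$
The signature of the structure $M(s)$ is a set and does not depend on $\mathcal H$. Note that $R_{\{t\}}=\{s(t)\}$.

**Lemma 5.3.** *The subposet $X_s$ is closed. If $s':S\to X'$ is another pair, every homomorphism $\varphi:M(s)\to M(s')$ is a morphism $X_s\to X'$ of $\mathcal K$ with $\varphi s=s'$.*

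*Proof.* Let $h:A\to B$ be in $\mathcal H$ and let $f:A\to X_s$. Choose sets $I_a$ with $f(a)\in R_{I_a}$. Given $b$, put $I=\bigcup_{h(a)\le b}I_a$. By Lemma 5.1(a) and (L1), the element $x=(f/h)(b)$ lies in $R_I$. So $X_s$ is closed.

Since $\varphi$ preserves $R_I$, the element $\varphi(x)$ is a minimal upper bound of $s'(I)$. By monotonicity it is an upper bound of $(\varphi f)[b]$. Every upper bound of $(\varphi f)[b]$ bounds $s'(I)$, because $\varphi f(a)$ bounds $s'(I_a)$. So $\varphi(x)$ is a minimal upper bound of $(\varphi f)[b]$.

Lemma 5.1(b) now gives $\varphi(f/h)=(\varphi f)/h$. Preservation of the $R_{\{t\}}$ gives $\varphi s=s'$. ∎

**Proof of Theorem B, (1)⇒(2).** Wilson [W1] proved that WVP implies the following statement: there is no sequence of graphs $(M_\alpha)_{\alpha\in\mathrm{Ord}}$ such that, for all $\alpha<\beta$, there is a homomorphism $M_\beta\to M_\alpha$ but none $M_\alpha\to M_\beta$. The same then holds for structures of our signature, since they embed fully into graphs [AR94, 2.65].

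We apply a product argument of Adámek and Rosický [AR93]. Let $s_\alpha$ be the product of all pairs over $S$ of set-theoretic rank below $\alpha$, and put $M_\alpha=M(s_\alpha)$. By (L2), projections give homomorphisms $M_\beta\to M_\alpha$ for $\alpha\le\beta$. Likewise, every $M(s)$ receives a homomorphism from some $M_\beta$.

Suppose that for every $\alpha$ there is a $\beta$ with no homomorphism $M_\alpha\to M_\beta$. There is then none for any larger $\beta$ either. Transfinite recursion produces a subsequence contradicting Wilson's theorem.

So some $M_\alpha$ maps to every $M_\beta$, and hence to every $M(s)$. By Lemma 5.3, the map from $S$ to the underlying poset of $M_\alpha$ is a one-element solution set. Apply Lemma 5.2. ∎

The next result does not use WVP.

**Proposition 5.4.** *Suppose some $h:A\to B$ in $\mathcal H$ sends two elements $a_1,a_2$ with no common upper bound to two elements with a common upper bound. Then $\mathcal K$ is KZ-monadic.*

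*Proof.* Let $X\in\mathcal K$, and let $x_1,x_2\in X$ have a common lower bound $z$. Define $f:A\to X$ to be $x_i$ on ${\uparrow}a_i$ and $z$ elsewhere. This map is monotone, and its extension along $h$ provides a common upper bound of $x_1,x_2$.

Consequently, two local joins of a nonempty set have a common upper bound, and so are equal. A local join of the empty set is the least element of its connected component.

Let $s:S\to X$ be a pair with $S\neq\emptyset$. Let $Z$ be the union of the components of $X_s$ that meet $s(S)$. By the preceding paragraph, $|Z|\le2^{|S|}+|S|$.

We check that $Z$ is closed. This is clear if the image of every member of $\mathcal H$ meets every component of its codomain. Otherwise, consider a component missed by some member of $\mathcal H$. A Kan extension can be changed to any constant on that component and remains an extension. Its value there is therefore a least element of $X_s$. So $X_s$ is connected and $Z=X_s$.

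Thus every nonempty $S$ has a solution set. For $S=\emptyset$, use the codomains in a solution set for the one-point poset, together with $\emptyset$ if it lies in $\mathcal K$. Apply Lemma 5.2. ∎

## 6. Posets: WVP is necessary

The implication (2)⇒(3) of Theorem B is immediate. For (3)⇒(1) we use a theorem of Przeździecki [P]: *WVP holds if and only if every orthogonality class in the category of groups is reflective.* We encode orthogonality of groups as Kan injectivity of posets.

### The poset of a group

For a group $G$ and a nonempty set $I\subseteq\{1,2,3\}$, let $G$ act diagonally on $G^I$ by left multiplication. Let $\Delta G$ be the disjoint union of these seven orbit sets.

An orbit $x$ in $G^I$ has *type* $\tau(x)=I$. It has a restriction $x|J$ for each nonempty $J\subseteq I$. Order $\Delta G$ by putting $y\le x$ when $y$ is a restriction of $x$. This is the face poset of the stage $(G*G*G)/G$ of Milnor's classifying space. The construction is functorial in $G$, and permutations of $\{1,2,3\}$ act on it by order automorphisms.

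There are three *vertices* $v_1,v_2,v_3$, one of each singleton type. For $i<j$, the *edges* of type $\{i,j\}$ correspond to elements of $G$ via $g_i^{-1}g_j$. The *triangles* correspond to pairs $(a,b)\in G^2$, and the edges of such a triangle of types $12$, $23$, $13$ are $a$, $b$, $ab$. Normalizing a shared coordinate to $1$ proves the following.

- **(F1)** If $I\cap J\ne\emptyset$, an element of type $I\cup J$ is determined by its restrictions to $I$ and $J$.
- **(F2)** Any two edges of different types lie below a common triangle.

Fix $p_1,p_2,p_3\in\Delta G$, and put $T_I=\bigcup_{i\in I}\tau(p_i)$. For a group $K$, call a monotone map $g:\Delta K\to\Delta G$ *tight* if $g(v_i)=p_i$ for all $i$ and $\tau(g(x))=T_{\tau(x)}$ for all $x$. A tight map satisfies $g(x|J)=g(x)|T_J$.

**Lemma 6.1.** *If $G$ is orthogonal to a homomorphism $c:K\to L$, then composition with $\Delta c$ is a bijection from the tight maps $\Delta L\to\Delta G$ to the tight maps $\Delta K\to\Delta G$.*

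*Proof.* *Case 1: the sets $\tau(p_i)$ are pairwise disjoint.* They are then three distinct singletons. After applying an automorphism of $\Delta G$, we may assume $p_i=v_i$.

A tight map on $\Delta K$ is now the same as three functions $\alpha,\beta,\gamma:K\to G$, giving its values on edges, such that
$$\alpha(a)\beta(b)=\gamma(ab).$$
Put $u=\alpha(1)$, $v=\beta(1)$ and $\psi(a)=u^{-1}\gamma(a)v^{-1}$. Setting $b=1$ or $a=1$ gives
$$\alpha(a)=u\psi(a),\qquad\beta(b)=\psi(b)v .$$
The original equation then says that $\psi$ is a homomorphism. Conversely, any $u,v\in G$ and any homomorphism $\psi$ give a solution. So tight maps correspond to $G\times\mathrm{Hom}(K,G)\times G$, naturally in $K$. Orthogonality gives the bijection.

*Case 2: two of these sets meet.* By symmetry, assume $T_1\cap T_2\ne\emptyset$. Let $g$ be tight and let $t$ be a triangle. By (F1), applied to $T_{13}$ and $T_2$, the element $g(t)$ is determined by $g(t|13)$ and $p_2$. So it depends only on $t|13$. In the same way, it depends only on $t|23$.

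Given triangles $t,t'$, (F2) provides a triangle above both $t|13$ and $t'|23$. Hence $g(t)=g(t')$. Every element is a restriction of a triangle, so $g(x)$ depends only on $\tau(x)$.

Thus $g$ factors through the split surjection $\Delta K\to\Delta 1$. The same holds for $L$. So both sets of tight maps are identified with the set of tight maps on $\Delta1$, compatibly with $\Delta c$. ∎

### A mapping cylinder

The following construction is a variant of the mapping cone in [DLS]. For $c:K\to L$, let $C(c)$ be the disjoint union of $\Delta K$ and $\Delta L$, with the two copies of each vertex identified. Keep the two given orders, and for $y\in\Delta L$ and $x\in\Delta K$ put
$$y\le x\iff y\le(\Delta c)(x).$$
This is a partial order whose chains have at most four elements. The inclusion $\hat c:\Delta K\to C(c)$ is an order-embedding.

A monotone map out of $C(c)$ is a pair $(f,g)$ of monotone maps, on $\Delta K$ and $\Delta L$ respectively, that agree on vertices and satisfy $g\,\Delta c\le f$.

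**Lemma 6.2.** *If $G$ is orthogonal to $c$, then $\Delta G$ is Kan-injective for $\hat c$. For each homomorphism $\psi:L\to G$,*
$$\Delta(\psi c)/\hat c=(\Delta(\psi c),\Delta\psi).$$

*Proof.* Let $f:\Delta K\to\Delta G$ be monotone, and put $p_i=f(v_i)$. For any monotone map $k$ from $\Delta K$ or $\Delta L$ to $\Delta G$ with $p_i\le k(v_i)$ for all $i$, define
$$k^\circ(x)=k(x)|T_{\tau(x)} .$$
This makes sense because $p_i\le k(x)$ for $i\in\tau(x)$. The map $k^\circ$ is tight, and $k^\circ\le k$. If $k\le k'$, then $k^\circ=k'^\circ$.

By Lemma 6.1 there is a unique tight map $g$ with $g\,\Delta c=f^\circ$. Then $(f,g)$ extends $f$ along $\hat c$.

Let $(f',g')$ be any monotone map on $C(c)$ with $f\le f'$. Then $p_i\le g'(v_i)$, and
$$g'^\circ\,\Delta c=(g'\Delta c)^\circ=f'^\circ=f^\circ .$$
By uniqueness, $g=g'^\circ\le g'$. Hence $(f,g)=f/\hat c$.

If $f=\Delta(\psi c)$, then $f^\circ=f$ and $\Delta\psi$ is tight, so $g=\Delta\psi$. ∎

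**Proof of Theorem B, (3)⇒(1).** Let $\mathcal D$ be an orthogonality class of groups. Let $\mathcal S$ consist of all homomorphisms to which every member of $\mathcal D$ is orthogonal, so that $\mathcal D=\mathcal S^\perp$.

With discretely ordered hom-sets, the category of groups satisfies (S) for the (surjection, injection) system, and $\mathcal D=\mathrm{LInj}(\mathcal S)$. By Corollary 3.3, $\mathcal D$ is reflective provided that, for each group $K$, the reduced approximations $c:K\to L$ have $|L|$ bounded.

Put $\mathcal H=\{\hat c:c\in\mathcal S\}$. By (3), the poset $\Delta K$ has a reflection $r:\Delta K\to R$ in $\mathrm{LInj}(\mathcal H)$.

Let $c:K\to L$ be a reduced approximation. By (A1), $c\in\mathcal S$. By Lemma 3.1(d), the homomorphisms $\psi:L\to G$ with $G\in\mathcal D$ separate the elements of $L$. Write $r/\hat c=(r,g)$, where $g:\Delta L\to R$.

For each such $\psi$, Lemma 6.2 shows that $\Delta G\in\mathrm{LInj}(\mathcal H)$. So there is a morphism $q:R\to\Delta G$ of $\mathrm{LInj}(\mathcal H)$ with $qr=\Delta(\psi c)$. Since $q$ preserves Kan extensions along $\hat c$, Lemma 6.2 gives $qg=\Delta\psi$.

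Thus every $\Delta\psi$ factors through $g$. It follows that $g$ is injective on the edges of type $12$, so $|L|\le|R|$.

Every orthogonality class of groups is therefore reflective, and WVP follows from [P]. ∎

**Remark 6.3 (squares).** Kan injectivity for squares, as in [AS], adds equations $(fl_1)/h_1=(f/h_2)l_2$, where $h_2l_1=l_2h_1$. Theorem A and the implication (1)⇒(2) of Theorem B remain true when $\mathcal K$ is the full subcategory of $\mathrm{LInj}(\mathcal H)$ defined by any class of such equations with $h_1,h_2\in\mathcal H$. The equations are reflected by jointly monic families of maps preserving Kan extensions. They therefore pass to products, to closed subposets, and to the object $Y$ of Lemma 3.2. They pass to algebras by formula (1). The proofs are otherwise unchanged.

## 7. Examples

### Example 7.1: Theorem A gives new subcategories of $\mathbf{Top}_0$

As in [ASV], order continuous maps by the opposite of the pointwise specialization order $\sqsubseteq$. Call two points *inseparable* if they have no disjoint neighbourhoods. Let $\mathcal K$ consist of the spaces in which every inseparable pair has a $\sqsubseteq$-meet, and the continuous maps preserving those meets.

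For a proper filter $F$ on a set $I$, let $A_F=I\sqcup\{a,b\}$. A set $U$ is open if it misses $\{a,b\}$ or satisfies $U\cap I\in F$. The inseparable pairs $(x,y)$ of a space are exactly the images of $(a,b)$ under continuous maps from the spaces $A_F$. For the nontrivial direction, take the filter generated by the neighbourhoods of $x$ and of $y$.

Let $g$ be the inclusion of the discrete space $\{a,b\}$ into the three-point space obtained by adding a point $c\sqsubseteq a,b$. Let $h_F:A_F\to B_F$ be the pushout of $g$ along $\{a,b\}\to A_F$. The Kan extension $f/h_F$ exists exactly when $f(a)$ and $f(b)$ have a meet, and it sends $c$ to that meet. So $\mathcal K=\mathrm{LInj}(\{h_F\}_F)$, which is KZ-monadic by Theorem A with $\mathcal G=\{g\}$.

Suppose $\mathcal K=\mathrm{LInj}(\mathcal H_0\cup\mathcal H_e)$, with $\mathcal H_0$ a set and $\mathcal H_e$ a class of epimorphisms. Choose an infinite regular $\kappa$ exceeding the cardinalities of all spaces occurring in $\mathcal H_0$. Let $F$ consist of the subsets of $\kappa$ whose complements have size below $\kappa$.

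Every subspace of $A_F$ of size below $\kappa$ is discrete. So, from spaces of that size, $A_F$ receives the same posets of maps as the discrete space on its points. Discrete spaces lie in $\mathcal K$. Hence $A_F$ is Kan-injective for $\mathcal H_0$.

The space $B_F$ lies in $\mathcal K$, because its distinct inseparable points are among $a,b,c$. Also $A_F$ is open in $B_F$. Let $e\in\mathcal H_e$, and let $f$ map the domain of $e$ into $A_F$. The extension $f/e$, formed in $B_F$, takes values in $A_F$: compose it with the characteristic map of $A_F$ into the Sierpiński space and cancel $e$. So $A_F$ is Kan-injective for $\mathcal H_e$ as well.

But $a$ and $b$ have no lower bound in $A_F$, so $A_F\notin\mathcal K$. This is a contradiction.

### Example 7.2: limits of Theorems A and B

Let $\mathcal X$ be the category of posets with a monotone endomap $s$, with maps ordered pointwise. It is locally finitely presentable and locally ranked, with $\mathcal E$ the surjections. Let $F:\mathbf{Pos}\to\mathcal X$ be the free functor.

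Let $\mathcal H$ consist of the maps $FA\to F(A^\top)$, where $A$ is a discrete poset and $A^\top$ is $A$ with a top added. Each factors as
$$FA\xrightarrow{\ k\ }FA+F1\xrightarrow{\ e\ }F(A^\top),$$
where $k$ is a pushout of $\emptyset\to F1$ and $e$ is bijective.

By adjunction, $\mathrm{LInj}(\mathcal H)$ consists of the complete lattices with a monotone endomap, and the maps preserving joins and $s$. These are the set-sized ZF-algebras of Joyal and Moerdijk [JM] with monotone successor.

The elements $z_\alpha=\bigvee_{\beta<\alpha}s(z_\beta)$ are preserved by all such maps. In the ordinal $\gamma+1$, with $s(\beta)=\min(\beta+1,\gamma)$, we have $z_\alpha=\alpha$ for $\alpha\le\gamma$. In an initial object all the $z_\alpha$ would therefore be distinct, which is impossible. So $\emptyset$ has no reflection.

### Example 7.3: the condition $e\in\mathcal E$ cannot be dropped

The need for such a condition in the orthogonal subcategory problem was observed in [AHS]. Here is a direct example.

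Take $T_0$-spaces with an arbitrary binary relation $R$, and continuous $R$-preserving maps, with discretely ordered hom-sets. This category is locally ranked for surjections and embeddings. Every epimorphism is an order-epimorphism.

Let $D$ be the discrete space $\{x,y\}$ with $R=\{(x,y)\}$, and let $\mathcal H_0$ consist of the inclusion $\{x\}\to D$. Let $\mathcal H_e$ consist of the following epimorphisms: all sobrification maps, with empty relations, and the bijection from $D$ to the Sierpiński space with $x\sqsubseteq y$ and the same relation.

The orthogonal objects are the sober spaces in which $R$ is the graph of a function $s$ with $z\sqsubseteq s(z)$ for all $z$. Sober spaces have directed joins, and continuous maps between them preserve these joins. Morphisms therefore preserve the transfinite iterates of $s$, defined by joins at limit stages.

Each ordinal $\gamma+1$, with the Scott topology and the truncated successor, is an orthogonal object. As in Example 7.2, a reflection of the one-point space with empty relation would contain a proper class of distinct iterates. So [ASV, 6.11] does not hold for arbitrary order-epimorphisms in every locally ranked category.
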